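\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lnp}{\ln^{+}}

\title{Empty Bundles in Reserve:\\ Subsidy Bounds for Envy-Free Division with Monotone Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much money is needed to divide $m$ indivisible goods without envy among $n$ agents with monotone valuations and marginal values at most one. The best known bound on the total subsidy is $O(n\log n)$, and it is open whether $O(n)$ suffices. We show that $O(n\log s)$ suffices, where $s\ge2$ is the least integer such that every allocation leaves at least $2n/s$ agents with value at most $s$. For instance, if a $1/\mathrm{polylog}(n)$ fraction of the agents have polylogarithmic values, then the total subsidy is $O(n\log\log n)$, whatever the number of goods and the valuations of the other agents.

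We also obtain the optimal bound $O(n)$ whenever $s^2m=O(n^2)$. This covers all instances with values at most $n^{\varepsilon}$ and at most $n^{2-2\varepsilon}$ goods. Both bounds are achieved in deterministic polynomial time. They answer the linear-subsidy question only in part: when $s$ is polynomial in $n$ and $m$ is large, our guarantee is still $O(n\log n)$.
\end{abstract}

\section{Introduction}

An allocation is envy-free if nobody would rather have someone else's share \citep{Foley}. With indivisible goods this can be impossible, as one good and two agents already show. A standard remedy is to add money from an outside source and ask for envy-freeness with respect to goods and money together. \citet{HS} asked how large this subsidy has to be when a single good never adds more than one dollar to the value of a bundle.

For additive valuations the answer is known exactly. \citet{Brustle} proved that a total of $n-1$ dollars is enough, and one good worth a dollar to everybody shows that less is not. For general monotone valuations, no better lower bound is known, while the upper bound has come down in several steps. \citet{Brustle} and \citet{Kawase} gave quadratic bounds. \citet{DF} obtained $O(n^{3/2}\sqrt{\log n})$ when $n$ is a prime power, and \citet{DS} obtained it for every $n$. Most recently, \citet{DMS} reached $O(n\log n)$ with a polynomial-time algorithm. Whether a linear total subsidy always suffices is open \citep[Section~6]{DS}.

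The algorithm of \citet{DMS} allocates all but $n$ of the goods for $O(n)$ dollars. The logarithm comes from the remaining goods, which get more expensive to place as they get fewer. We show that the most expensive ones can be placed in a different way. The saving is governed by the following parameter. The \emph{scarcity level} of an instance is the least integer $s\ge2$ such that
\begin{equation}\label{eq:s}
\text{in every partial allocation, at least $2n/s$ agents value their own bundle at most $s$.}
\end{equation}
Counting goods gives $s\le\lceil m/n\rceil+2$, but $s$ can be small for arbitrarily large $m$. If $r\ge1$ agents value the set of all goods at most $V$, then $s\le\lceil\max\{V,2n/r\}\rceil$, no matter what the other agents want.

\paragraph{Logarithmic bound.} Our first result replaces the number of agents inside the logarithm by the scarcity level.

\begin{theorem}\label{thm:log}
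Every instance with $n$ agents, monotone valuations, marginal values at most one and scarcity level $s$ has a complete allocation that is envy-free with total subsidy at most
\[
15n+8n\ln\min\{s,n\}.
\]
Such an allocation and its subsidies can be computed in deterministic polynomial time.
\end{theorem}

For comparison, suppose that all values are at most $V$. Giving every good to an agent who values the whole set most costs at most $(n-1)V$. Together with the result of \citet{DMS}, this yields $O(n\min\{V,\log n\})$. Theorem~\ref{thm:log} yields $O(n\log\min\{V,n\})$ for $V\ge2$, and it needs the bound $V$ for only a $2/V$ fraction of the agents.

\paragraph{Proof sketch of the logarithmic bound.}
We keep $q=\lfloor n/s\rfloor$ bundles empty until the very end. These reserve bundles carry a subsidy and change hands like the others, so envy-freeness is maintained among all $n$ agents. They are affordable because of \eqref{eq:s}. Some agent outside the reserve has both a low value and a low subsidy, and she does not envy an empty bundle. This caps the subsidy of every reserve bundle.

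The other bundles grow through the exchanges of \citet{DMS}. When $k<n$ goods are left, placing one costs $O(n/k)$ dollars on average. We stop once $q$ goods remain, having spent $O(n\log(n/q))=O(n\log s)$.

We then put the remaining goods into distinct reserve bundles. Changing $q$ arbitrary bundles in this way could raise a subsidy by $q$, because envy adds up along a chain of agents. The reserve bundles, however, were identical a moment earlier. We show that changing all of them at once raises each subsidy by at most two dollars.

\paragraph{Linear bound.}
The logarithm disappears if the number of unallocated goods can be brought down to the size of the reserve at linear cost. Our second result does this in a wide range of parameters. We write $\lnp x=\ln\max\{1,x\}$.

\begin{theorem}\label{thm:lin}
Under the assumptions of Theorem~\ref{thm:log}, an instance with $m$ goods has a complete allocation that is envy-free with total subsidy at most
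\[
21n+8n\lnp\!\left(\frac{6s^2m}{n^2}\right).
\]
It can be computed in deterministic polynomial time. In particular, the total subsidy is $O(n)$ whenever $s^2m=O(n^2)$.
\end{theorem}

\paragraph{Proof sketch of the linear bound.}
We add a preliminary stage in which a bundle $B$ may carry a subsidy of about $n|B|/m$. Bundles are disjoint, so these allowances sum to $O(n)$.

Suppose the unallocated goods are so numerous that their allowance covers the utility of the least happy agent. Then some subset of them is attractive to an agent at a subsidy within its allowance. This subset can replace a bundle whose subsidy has grown too large, and the replaced goods become unallocated again. Utilities only increase, so the process ends. At that point only $O(sm/n)$ goods are unallocated, and we finish as before.

\medskip
For agents with bounded values, the two theorems read as follows.

\begin{corollary}\label{cor:bounded}
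Suppose that $r\ge1$ agents value the set of all goods at most $V$, and let $t=\lceil\max\{V,2n/r\}\rceil$. Then a total subsidy of $O(n\log t)$ suffices for any number of goods, and $O(n)$ suffices if $t^2m=O(n^2)$.
\end{corollary}

There are thus three regimes.
\begin{itemize}
\item If $s^2m=O(n^2)$, the total subsidy is linear. The example with one good shows that this is optimal up to a constant factor.
\item If $s=n^{o(1)}$, the total subsidy is $o(n\log n)$ for every $m$. It is $O(n\log\log n)$ when $s$ is polylogarithmic.
\item If $s\ge n^{\Omega(1)}$ and $s^2m\ge n^{2+\Omega(1)}$, we match the bound of \citet{DMS} up to a constant factor and do not improve it.
\end{itemize}

The last regime is where the linear-subsidy question remains open, and we do not resolve it. There the reserve is too small to take the goods that are left. Our bounds also concern the total only: the owner of a reserve bundle may receive of order $s\log s$ dollars. So they do not bear on whether a constant subsidy for each agent is enough.

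\subsection{Related work}

The closest work is that of \citet{DMS}, and we use two of their tools. Lemma~\ref{lem:selection} is quoted from their paper. Lemma~\ref{lem:exchange} is their exchange argument, restated for arbitrary offers. The rounds in Lemma~\ref{lem:rounds} are their rounds, applied to the bundles outside the reserve and analyzed for the total subsidy. What we add is the reserve (Lemmas~\ref{lem:price} and~\ref{lem:fill}) and the preliminary stage (Lemma~\ref{lem:shrink}). Swapping an allocated bundle for a set of unallocated goods is an idea from the work of \citet{Charity} on envy-freeness up to any good.

Linear subsidies are known for several special classes of valuations. These include matroid rank functions \citep{Goko}, all valuations with marginal values in $\{0,1\}$ \citep{Barman}, and additive mixtures of goods and chores \citep{LMS}. Each of these results restricts the form of every agent's valuation, whereas we restrict only the magnitude of some agents' values. \citet{CI} study the complexity of minimizing the subsidy for a given instance, and \citet{Survey} survey the area.

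\section{Preliminaries}

There are $n$ agents and a set $M$ of $m\ge1$ goods. Agent $i$ has a valuation $v_i:2^M\to\R_{\ge0}$ with $v_i(\emptyset)=0$ and
\[
0\le v_i(S\cup\{g\})-v_i(S)\le1\qquad(S\subseteq M,\ g\in M).
\]
A partial allocation gives the agents pairwise disjoint bundles $A_1,\dots,A_n$. It is complete if they cover $M$. It is envy-free with subsidies $z_1,\dots,z_n\ge0$ if $v_i(A_i)+z_i\ge v_i(A_j)+z_j$ for all $i,j$.

Every partition of $M$ into $n$ bundles can be assigned and subsidized without envy. The least total subsidy for a given partition can be computed from a maximum-weight matching and shortest paths \citep{SS,HS}. Running times count value queries and arithmetic operations.

\paragraph{States.}
Fix an integer $q$ with $0\le q\le n/2$. We call the indices $1,\dots,n-q$ \emph{working slots} and the other $q$ indices \emph{reserve slots}. Slot $j$ holds a \emph{package} $(B_j,p_j)$, which is worth $v_i(B_j)+p_j$ to agent $i$.

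A \emph{state} consists of $n$ packages and a bijection between slots and their owners, such that:
\begin{itemize}
\item the bundles are pairwise disjoint and the subsidies are nonnegative;
\item the bundles in the reserve slots are empty;
\item every agent owns a package that is worth the most to her.
\end{itemize}
In the \emph{initial state} all bundles are empty and all subsidies are zero. Adding one dollar to every subsidy turns a state into a state.

Given a state, let $u_i$ be the worth of agent $i$'s package to her, and let $P$ be the \emph{pool} of unallocated goods. Put
\[
\pi=\min_i u_i,\qquad \Phi=\sum_{j\text{ working}}\max\{p_j,2\}.
\]
Every reserve package has subsidy exactly $\pi$. Indeed, its subsidy is at most every $u_i$, and it equals the utility of its owner.

\paragraph{Offers.}
An \emph{offer} is a package $(Q,r)$ with $r\ge0$ and $v_i(Q)+r\le u_i$ for all $i$. Given finitely many offers, form a directed graph whose vertices are the $n$ slots and the offers. Each slot $j$, with owner $i$, has an edge to every vertex $D$, of length
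\[
\ell(j,D)=u_i-(\text{worth of $D$ to agent $i$})\ \ge\ 0.
\]
Offers have no outgoing edges. Let $d$ be the shortest-path distance. For a nonempty set $Y$ of slots, put
\[
d(Y,D)=\min_{y\in Y}d(y,D),\qquad \delta_Y(D)=\min\{1,d(Y,D)\}.
\]
Let $\nu_Y(D)$ be the smallest $y\in Y$ attaining $d(Y,D)$. Note that $\delta_Y$ vanishes on $Y$.

\begin{lemma}[after {\citealp[Lemma~3]{DMS}}]\label{lem:exchange}
Let $O_1,\dots,O_b$ be offers, where $b\ge0$. Suppose that $d(Y,O_t)\le1$ for all $t$ and that the slots $\nu_Y(O_t)$ are distinct. Remove the packages in these slots, add the offers, and raise the subsidy of each resulting package $D$ by $\delta_Y(D)$. Then the $n$ packages can be assigned so that every agent gets one that is worth the most to her. The utility of the former owner of slot $j$ increases by exactly $\delta_Y(j)$.
\end{lemma}

We include a proof in the appendix. The second tool is purely combinatorial.

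\begin{lemma}[{\citealp[Lemma~2 with unit weights, and Section~4.2]{DMS}}]\label{lem:selection}
Let $X$ be a nonempty set with $|X|\le n$, and let $P$ be a set of $k\ge1$ goods. Suppose that a linear order on $X$ is given for each pair $(x,g)\in X\times P$. In polynomial time one can find $b\ge1$, distinct $x_1,\dots,x_b\in X$ and distinct $g_1,\dots,g_b\in P$ with the following property. Put $x_{b+1}=x_1$, and let $E$ be the set of elements that precede $x_{t+1}$ in the order of $(x_t,g_t)$ for some $t$. Then $E$ contains none of $x_1,\dots,x_b$, and $|E|\le4bn/k$. If $k\ge n$, then $E=\emptyset$.
\end{lemma}

\section{Proof of the logarithmic bound}

We first bound the subsidy of an empty bundle. This is the only place where the definition of $s$ is used.

\begin{lemma}\label{lem:price}
If $q=\lfloor n/s\rfloor$, then every state satisfies $\pi\le s(1+\Phi/n)$.
\end{lemma}
\begin{proof}
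By \eqref{eq:s}, at least $2n/s$ agents value their own bundle at most $s$. At most $n/s$ agents own reserve slots, so at least $n/s$ of these agents own working slots. Their subsidies sum to at most $\Phi$. One of them therefore has subsidy at most $s\Phi/n$, and her utility is at most $s+s\Phi/n$.
\end{proof}

Next we allocate all but $q$ goods, leaving the reserve empty.

\begin{lemma}\label{lem:rounds}
From a state with $\Phi\le\Phi_0$ and $|P|\le K$, one can reach in polynomial time a state with $|P|\le q$ and
\[
\Phi\le\Phi_0+4n+4n\lnp\frac{\min\{K,n\}}{q+1}.
\]
\end{lemma}
\begin{proof}
We repeat the following round as long as $k=|P|$ exceeds $q$. If every working subsidy is below one, first add a dollar to all $n$ subsidies. This does not change $\Phi$. Let $X$ be the nonempty set of working slots with subsidy at least one.

For $x\in X$ and $g\in P$, let $O_{x,g}=(B_x\cup\{g\},p_x-1)$. This is an offer because marginal values are at most one. By monotonicity, $\ell(x,O_{x,g})\le1$. Order the slots $y\in X$ by increasing $d(y,O_{x,g})$, with ties going to the smaller index. Apply Lemma~\ref{lem:selection} to these orders and put $Y=X\setminus E$.

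The set $Y$ contains $x_1,\dots,x_b$, and it contains no predecessor of $x_{t+1}$ in the order of $(x_t,g_t)$. Hence
\[
\nu_Y(O_{x_t,g_t})=x_{t+1}\qquad\text{and}\qquad d(Y,O_{x_t,g_t})\le\ell(x_t,O_{x_t,g_t})\le1.
\]
Apply Lemma~\ref{lem:exchange} to these $b$ offers. It removes exactly the packages in the slots $x_1,\dots,x_b$, and we place $O_{x_t,g_t}$ in slot $x_t$. The goods $g_t$ are distinct, so the result is a state with $k-b$ goods in the pool.

\begin{claim}\label{cl:round}
The round increases $\Phi$ by at most $|E|$.
\end{claim}
\begin{proof}
A working slot outside $X$ had subsidy below one and now has subsidy below two. The subsidy of slot $x_t$ loses one dollar and regains at most one. The other slots of $Y$ keep their subsidies. Each slot of $E$ gains at most one dollar.
\end{proof}

Rounds with $k\ge n$ therefore do not increase $\Phi$. If there are other rounds, let $k_1>\dots>k_T$ be the pool sizes at which they start. Then $k_1\le\min\{K,n\}$ and $k_T\ge q+1$. For $t<T$, the $t$th of these rounds allocates $k_t-k_{t+1}$ goods, and the last one allocates at most $k_T$. Using $1-x\le\ln(1/x)$, the total increase of $\Phi$ is at most
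\[
4n\left(1+\sum_{t<T}\frac{k_t-k_{t+1}}{k_t}\right)\le4n\left(1+\ln\frac{k_1}{k_T}\right).
\]
There are at most $m$ rounds, and each takes polynomial time.
\end{proof}

The next lemma is the reason for keeping the reserve. Its bound does not depend on how many reserve bundles are filled.

\begin{lemma}\label{lem:fill}
Consider a state with $q\ge1$ and $|P|\le q$. Put the goods of $P$ into distinct reserve bundles. The resulting partition of $M$ can be assigned without envy, with a nonnegative subsidy of at most $p_j+2$ for each working slot $j$ and at most $\pi+1$ for each reserve slot.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_n$ be the new bundles. Thus $C_j=B_j$ for a working slot and $|C_j|\le1$ for a reserve slot. The symbols $u$, $p$, $\pi$ and the word ``owner'' refer to the given state. For $w\in\R^n$, put
\[
c_j(w)=\min_i\bigl(w_i-v_i(C_j)\bigr).
\]
We say that an agent \emph{attains} $j$ if she achieves this minimum. Call $w$ \emph{feasible} if some bijection assigns each slot to an agent who attains it. In that case the payments $c_j(w)$, which may be negative, make this assignment envy-free, and agent $i$ has utility $w_i$.

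The utility vector of any envy-free assignment of these bundles is feasible, so feasible vectors exist. They form a finite union of closed polyhedra, invariant under adding a constant to all coordinates. We may therefore choose a feasible $w\ge u$ minimizing $\sum_iw_i$. Let $\Delta=w-u$.

\begin{claim}\label{cl:lower}
Let $S$ be a nonempty set of agents with $\Delta_i>0$ for all $i\in S$. Then fewer than $n-|S|$ slots are attained by no agent of $S$.
\end{claim}
\begin{proof}
Suppose otherwise, and fix a bijection witnessing feasibility. Slots that no agent of $S$ attains are assigned outside $S$. By counting, they are exactly the slots assigned outside $S$.

Decrease $w_i$ by $\varepsilon>0$ for every $i\in S$. A slot assigned to an agent of $S$ is still attained by her. For small $\varepsilon$, the other slots are still attained by no agent of $S$, so their minimizers do not change. The new vector is feasible and, for small $\varepsilon$, still at least $u$. This contradicts minimality.
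\end{proof}

Let $j$ be a working slot with owner $a$. Then $u_a-v_a(C_j)=p_j\le u_i-v_i(C_j)$ for every $i$. Consequently,
\begin{equation}\label{eq:attain}
\text{an agent $i$ with $\Delta_i>\Delta_a$ does not attain $j$.}
\end{equation}

\begin{claim}\label{cl:reserve}
Every reserve slot $j$ satisfies $c_j(w)\le\pi$.
\end{claim}
\begin{proof}
Suppose that $S=\{i:\Delta_i>0\}$ contains all the owners of reserve slots. Then $S$ is nonempty, and the $n-|S|$ other agents own working slots. By \eqref{eq:attain}, no agent of $S$ attains any of those slots, which contradicts Claim~\ref{cl:lower}. So some owner $z$ of a reserve slot has $w_z=u_z=\pi$. It follows that $c_j(w)\le w_z-v_z(C_j)\le\pi$.
\end{proof}

\begin{claim}\label{cl:one}
Every agent $i$ satisfies $\Delta_i\le1$.
\end{claim}
\begin{proof}
Let $S=\{i:\Delta_i>1\}$. For $i\in S$ and a reserve slot $j$, we have $v_i(C_j)\le1$, and so
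\[
w_i-v_i(C_j)>u_i\ge\pi\ge c_j(w).
\]
Thus no agent of $S$ attains a reserve slot. By \eqref{eq:attain}, no agent of $S$ attains a working slot whose owner is outside $S$. Hence none of the $n-|S|$ slots owned outside $S$ is attained by an agent of $S$. By Claim~\ref{cl:lower}, $S$ is empty.
\end{proof}

For a working slot, $0\le\Delta\le1$ gives $p_j\le c_j(w)\le p_j+1$. For a reserve slot, $w\ge u$ and Claim~\ref{cl:reserve} give $\pi-1\le c_j(w)\le\pi$. The subsidies $c_j(w)+1$ have the required properties.
\end{proof}

We combine the three lemmas in a form that serves both theorems.

\begin{lemma}\label{lem:complete}
Let $q=\lfloor n/s\rfloor$. From a state with $\Phi\le\Phi_0$ and $|P|\le K$, one can compute in polynomial time a complete allocation that is envy-free with total subsidy at most
\[
2\Phi_0+11n+8n\lnp\frac{\min\{K,n\}}{q+1}.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:rounds}, and let $\Phi$ and $\pi$ refer to the resulting state. If $q=0$, the allocation is complete and its total subsidy is at most $\Phi$.

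Otherwise, form the partition of Lemma~\ref{lem:fill} and compute its cheapest envy-free assignment. By Lemma~\ref{lem:price} and $q\le n/s$, we have $q\pi\le n+\Phi$. The total subsidy is therefore at most
\[
\Phi+2(n-q)+q(\pi+1)\le2\Phi+3n.
\]
Substituting the bound of Lemma~\ref{lem:rounds} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $q=\lfloor n/s\rfloor$, so that $q\le n/2$ and $n/(q+1)\le\min\{s,n\}$. The initial state has $\Phi\le2n$ and $|P|=m$. Lemma~\ref{lem:complete} gives total subsidy at most $15n+8n\ln\min\{s,n\}$.

The algorithm does not need to know $s$. The procedures of Lemmas~\ref{lem:rounds} and~\ref{lem:fill} produce a complete envy-free allocation in polynomial time for every $q\le n/2$. We run them for each such $q$ and return the cheapest outcome.
\end{proof}

\section{Proof of the linear bound}

It remains to find a starting state whose pool is small.

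\begin{lemma}\label{lem:shrink}
For every $q\le n/2$, one can compute in polynomial time a state with $\Phi\le5n$ and $|P|<\pi m/n$.
\end{lemma}
\begin{proof}
Define the \emph{allowance} of a set $B$ of goods by
\[
h(B)=1+\frac{n|B|}{m}.
\]
Starting from the initial state, we maintain the invariant
\begin{equation}\label{eq:inv}
p_j<h(B_j)+3\qquad\text{for every working slot }j.
\end{equation}
Since the bundles are disjoint, \eqref{eq:inv} implies $\Phi\le4n+n=5n$. We perform rounds as long as $n|P|/m\ge\pi$.

\begin{claim}\label{cl:offer}
If $n|P|/m\ge\pi$, we can find an offer $(Q,r)$ with $Q\subseteq P$ and $r<h(Q)$, such that $v_i(Q)+r=u_i$ for some agent $i$.
\end{claim}
\begin{proof}
Let $r(Q)=\min_i(u_i-v_i(Q))$. Then $r(\emptyset)=\pi\ge0$, and adding a good to $Q$ decreases $r(Q)$ by an amount between zero and one. Start from $Q=\emptyset$ and add goods of $P$ one at a time, stopping as soon as $r(Q)<1$ or $Q=P$. At that point $r(Q)\ge0$. If $r(Q)<1$, then $r(Q)<h(Q)$. If $Q=P$, then $r(Q)\le\pi\le n|P|/m<h(Q)$. In both cases $(Q,r(Q))$ is as required.
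\end{proof}

In a round, let $O=(Q,r)$ be this offer, and let $Y$ be the set of working slots with $p_j\ge h(B_j)+2$. We distinguish three cases.

\noindent\emph{Case 1: $Y=\emptyset$.} Add one dollar to every subsidy. Every utility increases by one.

\noindent\emph{Case 2: $Y\neq\emptyset$ and $d(Y,O)>1$.} Apply Lemma~\ref{lem:exchange} with $b=0$. The agent $i$ of Claim~\ref{cl:offer} owns a slot $j$ with $\ell(j,O)=0$. Hence $d(Y,j)>1$, and her utility increases by one.

\noindent\emph{Case 3: $Y\neq\emptyset$ and $d(Y,O)\le1$.} Apply Lemma~\ref{lem:exchange} with the single offer $O$. Place it in the working slot $\nu_Y(O)$, and return the goods previously in that slot to the pool. The new package has subsidy less than $h(Q)+1$.

Each case produces a state. Packages that stay in a slot of $Y$ keep their subsidies. The other working packages start below $h(B_j)+2$ and gain at most one dollar. So \eqref{eq:inv} is preserved.

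It remains to bound the number of rounds. No utility ever decreases. By \eqref{eq:inv}, the owner of a working slot has utility less than $m+n+4$, and the owner of a reserve slot has the minimum utility. So the sum of the utilities stays below $U=n(m+n+4)$. Cases~1 and~2 each increase this sum by at least one, and hence occur at most $U$ times in total.

Now consider a package with bundle $B$ that is removed from slot $j$ in Case~3. It entered the slot with subsidy below $h(B)+1$; this includes the packages of the initial state. When it is removed, its subsidy is at least $h(B)+2$. Its first owner does not prefer it to her current package at that time, so her utility rose by more than one while the package occupied the slot. For a fixed slot these periods are disjoint. Case~3 therefore occurs at most $U$ times for each slot. In all, there are at most $(n+1)U$ rounds, each taking polynomial time.
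\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let $q=\lfloor n/s\rfloor$ and take the state given by Lemma~\ref{lem:shrink}. Since $\Phi\le5n$, Lemma~\ref{lem:price} gives $\pi\le6s$. The pool thus has fewer than $K=6sm/n$ goods. As $q+1>n/s$,
\[
\frac{\min\{K,n\}}{q+1}\le\frac{6s^2m}{n^2}.
\]
Lemma~\ref{lem:complete} with $\Phi_0=5n$ gives the stated bound. As before, the algorithm tries every $q\le n/2$ and keeps the cheapest outcome.
\end{proof}

For Corollary~\ref{cor:bounded}, note that $t\ge2$, and that every partial allocation leaves at least $r\ge2n/t$ agents with value at most $V\le t$. Hence $s\le t$, and both statements follow from the two theorems.

\appendix
\section{Missing proof of the preliminaries}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Write $\delta=\delta_Y$ and $y_t=\nu_Y(O_t)$. Edge lengths are nonnegative, so the triangle inequality gives
\[
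\delta(D)\le\delta(j)+\ell(j,D)
\]
for every slot $j$ and every vertex $D$. Let $i$ be the owner of slot $j$. After the subsidies are raised, $D$ is worth
\begin{equation}\label{eq:worth}
u_i-\ell(j,D)+\delta(D)\le u_i+\delta(j)
\end{equation}
to her, with equality for $D=j$. It therefore suffices to give every agent a surviving package for which \eqref{eq:worth} is an equality.

For each $t$, choose a simple shortest path from $y_t$ to $O_t$. Every vertex $D$ on this path satisfies $d(Y,D)=d(y_t,D)$, since otherwise another slot of $Y$ would be strictly closer to $O_t$. These distances are at most one, so $\delta(D)=d(y_t,D)$. Hence \eqref{eq:worth} is an equality on every edge of the path.

The paths are vertex-disjoint. Indeed, suppose that the paths for $t\neq t'$ share a vertex $D$. Then $d(y_t,D)=d(Y,D)=d(y_{t'},D)$. By switching paths at $D$, we see that each of $y_t$ and $y_{t'}$ attains the minimum distance to both offers. The tie-breaking rule then forces $y_t=y_{t'}$, contrary to the assumption.

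Let the owner of each slot on a path take the package at the next vertex, and let all other agents keep their packages. This assigns each of $O_1,\dots,O_b$ once and frees exactly the packages in $y_1,\dots,y_b$. Every agent achieves equality in \eqref{eq:worth}.
\end{proof}

\end{document}
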